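# A short proof of the shell asymptotics for the Bergman kernel of the Cheng–Yau metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Sun showed that, near a smooth divisor at infinity, the Bergman kernel of the Cheng–Yau metric concentrates on a discrete family of shells. We give a short proof. One second-order Taylor expansion, made at the point where the kernel is evaluated, reduces the problem to Gaussian integrals on a flat cylinder. This gives a single theta-function formula, which contains Sun's theorem, corrects its leading coefficient, and also covers the neck region. The proof does not use the polyhomogeneous expansion of the metric.

## 1. Introduction

Let $X$ be a projective manifold of dimension $n$, and let $D$ be a smooth divisor with $K_X+[D]$ ample. Then $M=X\setminus D$ carries a unique complete Kähler metric $\omega$ with $\operatorname{Ric}\omega=-\omega$, the Cheng–Yau metric [CY, Ko, TY, Ba]. Our conventions are
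$$\omega=i\sum g_{l\bar m}\,dz_l\wedge d\bar z_m,\qquad \operatorname{Ric}\omega=-i\partial\bar\partial\log\det g,\qquad dV=\omega^n/n!.$$
Let $\mathcal H_k$ be the space of holomorphic sections of $K_M^k$ with $\|s\|^2=\int_M|s|^2dV<\infty$, where $|s|$ is the norm induced by $\omega$. The Bergman kernel is
$$\rho_k(p)=\sup\{|s(p)|^2: s\in\mathcal H_k,\ \|s\|\le1\}.$$

Put $\tau(p)=-\log d(p,D)^2$, where $d$ is the distance of a fixed smooth Kähler metric on $X$. Near a connected component $D_0$ of $D$, put
$$B=\frac{4(n-1)}3\,\frac{[D_0]\cdot K_{D_0}^{n-2}}{K_{D_0}^{n-1}},\qquad b=\frac B2,$$
with $B=0$ if $n=1$. We write $\varepsilon(k)$ for any quantity that is $O(k^{-N})$ for every $N$. Throughout, $k$ is large, and all estimates are uniform in the point $p$ and in the integer $a$ below.

The main theorem of [S1], with its leading coefficient corrected, is the following.

**Theorem A** (Sun [S1, Theorem 1.1]). *Fix $A>0$, and let $a$ be an integer with $1\le a\le A\sqrt k/\log k$.*

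1. *On $\Sigma_a=\{\tau=\frac{2k}a-\frac B2\log\frac{2k}a\}$,*
$$\rho_{k+1}=\Big(1+O\Big(\frac{a^2}k+\frac{(\log k)^3}{\sqrt k}\Big)\Big)\Big(\frac k{2\pi}\Big)^n\frac{\sqrt k}{\sqrt\pi\,a}.$$
*In particular, the relative error is $O((\log k)^{-2})$.*
2. *On $\Sigma'_a=\{\tau=\frac{2k}a-\frac B2\log\frac{2k}a-\frac k{a(a+1)}\}$, we have $\rho_{k+1}=\varepsilon(k)$.*
3. *On $\{\tau>2k+\sqrt k\log k\}$, we have $\rho_{k+1}=\varepsilon(k)$.*

**The leading coefficient.** In [S1] the main term in (1) is printed as $2k^{3/2}/(\sqrt\pi a)$. It must be multiplied by $(k/2\pi)^{n-1}/(4\pi)$. The factor $k^{n-1}$ is present in [S1, Propositions 4.5 and 5.3] but is omitted from the statement of the theorem.

The numerical factor can be checked on the punctured disc with $\operatorname{Ric}\omega=-\omega$. With $t=-\log|w|^2$, its kernel is exactly
$$\rho_{k+1}=\frac{t^{2k+2}}{4\pi\,(2k)!}\sum_{j\ge1}j^{2k+1}e^{-jt}.$$
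At $t=2k/a$, Stirling's formula shows that the term $j=a$ is asymptotic to $k^{3/2}/(2\pi^{3/2}a)$, in agreement with (1).

### Previous work

For Riemann surfaces, the kernel near a cusp was described by Auvray–Ma–Marinescu [AMM], Sun–Sun [SS] and Sun [S2]. Zhou [Z] treated complex hyperbolic cusps and proved a localization principle for metrics of Poincaré type.

The only proof of Theorem A that I know is that of [S1]. It starts from the polyhomogeneous expansion of the metric, due to Rochon–Zhang [RZ] and reproved by Jiang–Shi [JS], and keeps terms up to order $\tau^{-6}$. It analyses the Bergman kernels of a family of transverse discs by Laplace's method and concavity estimates. It then compares neighbouring discs in specially normalized coordinates, and globalizes with Hörmander's estimate. In the *neck* $c_1\sqrt k/\log k<\tau<c_2\sqrt k\log k$, it obtains an upper bound only [S1, Theorem 1.2].

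### What is new

We read off Theorem A from one formula.

**Theorem B.** *There is a function $T=\tau+b\log\tau+O(1)$ near $D$, independent of $k$, with the following property. For each fixed $c>0$, on the set $\{\tau\ge c\sqrt k/\log k\}$,*
$$\rho_{k+1}=\Big(1+O\Big(\frac{(\log k)^3}{\sqrt k}\Big)\Big)\Big(\frac k{2\pi}\Big)^n\frac T{2\sqrt{\pi k}}\sum_{j\ge1}e^{-(jT-2k)^2/4k}+\varepsilon(k).$$

The simplification comes from expanding the potential at $p$ instead of at $D$. We work on a tube of radius about $\log k/\sqrt k$ around the circle through $p$. There we keep the constant and linear Taylor terms exactly: they only change the frame and define $T$. The quadratic term is needed only to leading order. The weight is then a Gaussian, the same on every transverse annulus.

This removes the higher-order expansion of the metric, Laplace's method, the special coordinates and the comparison of discs. The one asymptotic fact about the metric that remains, Lemma 1, is proved in §5 by the maximum principle. Apart from textbook elliptic theory, we quote only the existence theorems for the Kähler–Einstein metrics and Hörmander's estimate. The separate results of [S1] on the filtration by vanishing order (Theorems 1.3 and 1.4 there) are neither used nor reproved.

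Comparison with a quadratic model is a standard method when the injectivity radius is bounded below (see [Be]), and the lower bound is Tian's peak section construction [Ti]. Flat cylinders also appear in Sun's work on abelian varieties [S3].

## 2. Preliminaries

Cover $D$ by finitely many charts $(z,w)\in\mathbb C^{n-1}\times\mathbb C$ with $D=\{w=0\}$, each relatively compact in a larger such chart. Write
$$w=e^{-t/2+i\theta},\qquad dm=\prod_l i\,dz_l\wedge d\bar z_l,\qquad \Omega=dz_1\wedge\dots\wedge dz_{n-1}\wedge\frac{dw}w.$$
Then $\tau=t+O(1)$, and $i\,dw\wedge d\bar w/|w|^2$ is the measure $dt\,d\theta$. Define $\Phi$ by
$$dV=e^\Phi\,dm\,dt\,d\theta.$$
Thus $|\Omega|^2=e^{-\Phi}$, and the Einstein equation says $\omega=i\partial\bar\partial\Phi$.

By adjunction and the Aubin–Yau theorem, $D$ has a Kähler metric $\omega_D$ with $\operatorname{Ric}\omega_D=-\omega_D$. Write its volume form as $e^{\psi(z)}dm$. Then $\omega_D=i\partial\bar\partial\psi$ and $\det(\psi_{l\bar m})=e^\psi$. If $n=1$, take $\psi=0$.

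We write $f=O_\infty(\beta)$ if $f$ and each of its iterated derivatives by $\partial_{z_l}$, $\partial_{\bar z_l}$, $t\partial_t$, $t\partial_\theta$ are $O(\beta)$ as $t\to\infty$. Near a level $t=t_0$, this amounts to bounding derivatives in the usual *quasi-coordinates* $(z,\,t_0^{-1}\log w)$.

We use two classical results.

**(CY)** *Near $D$, the metric $\omega$ is uniformly equivalent to $i\sum dz_l\wedge d\bar z_l+i\,dw\wedge d\bar w/(t^2|w|^2)$, and $\Phi+2\log t=O_\infty(1)$.*

This is part of the existence theorem [Ko, TY]; see also [JS, Theorem 2.1].

**(H)** *If $\xi$ is a smooth, compactly supported, $\bar\partial$-closed $(0,1)$-form with values in $K_M^{k+1}$, then $\xi=\bar\partial u$ for a smooth section $u$ with $\|u\|^2\le\|\xi\|^2/k$.*

This is Hörmander's estimate on a complete Kähler manifold [De], for $(n,1)$-forms with values in the bundle $K_M^k$, whose curvature is $k\omega$.

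We also need the first correction term of the potential. It was found by Rochon–Zhang [RZ], and we prove it directly in §5.

**Lemma 1.** $\ \Phi=\psi(z)+\log2-2\log(t+b\log t)+O_\infty(1/t)$.

## 3. Proof of Theorem B

For each point $p$ near $D$, fix one of our charts containing it. Translate so that $z(p)=0$, and put $t_0=t(p)$. Define $T=T(p)$ by
$$\partial_t\Phi(p)=-2/T.$$
Lemma 1 gives $\partial_t\Phi=-2/(t+b\log t)+O(t^{-2})$. Hence
$$T=t_0+b\log t_0+O(1)=\tau+b\log\tau+O(1).$$

Now assume $\tau(p)\ge c\sqrt k/\log k$, and set
$$R=\log k,\qquad r=\frac R{\sqrt k},\qquad \delta=kr^3,\qquad \kappa=\Big(\frac k{2\pi}\Big)^n\frac T{2\sqrt{\pi k}},\qquad \lambda_j=\frac{jT-2k}{2\sqrt k}.$$
The assumption says that $1/T=O(r)$. We must prove
$$\rho_{k+1}(p)=(1+O(\delta))\,\kappa\sum_{j\ge1}e^{-\lambda_j^2}+\varepsilon(k).$$

We first record a tail bound. For each fixed $c'>0$,
$$\kappa\sum_{j\ge1,\ |\lambda_j|\ge c'R}e^{-\lambda_j^2}\ \le\ \kappa\sum_{j\ge1,\ |\lambda_j|\ge c'R}e^{-c'R|\lambda_j|}\ =\ \varepsilon(k).\tag{1}$$
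Indeed, for $j\ge1$ we have $T\le 2k+2\sqrt k\,\lambda_j$, so $\kappa\le k^{n+1}e^{|\lambda_j|}$. The $\lambda_j$ form an arithmetic progression with step $T/(2\sqrt k)\ge1/k$. Summing two geometric series bounds the middle expression by $O(k^{n+2}e^{-(c'R-1)c'R})=\varepsilon(k)$.

### Step 1. The weight is Gaussian

Put $H(z)=\sum\psi_{l\bar m}(0)z_l\bar z_m$ and $y=(t-t_0)/T$. Consider the tube
$$U=\{H(z)<r^2,\ |y|<r\},$$
in which $\theta$ is unrestricted. On $U$ we have $t+b\log t=T(1+O(r))$. So Lemma 1 gives two facts there.

* The real Hessian of $\Phi-\psi$ in the variables $(z,y)$ differs from that of $y^2$ by $O(r)$.
* We have $\partial_\theta^2\Phi=O(T^{-3})=O(r^3)$. Since $\partial_\theta\Phi$ vanishes somewhere on each $\theta$-circle, $\Phi$ varies by $O(r^3)$ on each circle. (Periodicity is used in the same way in [JS, §2].)

Also $\partial_y\Phi(p)=-2$, by the definition of $T$. Taylor's formula, applied to $\psi$ and to $\Phi-\psi$, therefore gives
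$$\Phi=\Phi(p)+2\operatorname{Re}q(z)+H(z)-2y+y^2+O(r^3)\quad\text{on }U,\tag{2}$$
where $q$ is a holomorphic polynomial with $q(0)=0$.

Rescale by putting $x=\sqrt k\,y$ and choosing complex linear coordinates $Z=Z(z)$ with $|Z|^2=kH(z)$. Then $U=\{|Z|<R,\ |x|<R\}$. Writing $dZ$ for Lebesgue measure, we have
$$dm=(2/k)^{n-1}e^{-\psi(0)}dZ,\qquad dt=\frac T{\sqrt k}\,dx,\qquad e^{\Phi(p)}=(1+O(r))\frac{2e^{\psi(0)}}{T^2}.$$
Consider the holomorphic frame $\mathbf e=e^{(k+1)\Phi(p)/2+kq}\,\Omega^{k+1}$. It satisfies $|\mathbf e(p)|=1$, and (2) gives, on $U$,
$$|\mathbf e|^2dV=\frac{1+O(\delta)}\kappa\,d\mu,\qquad d\mu=\frac{e^{-|Z|^2+2\sqrt k\,x-x^2}}{2\pi^{n+1/2}}\,dZ\,dx\,d\theta.\tag{3}$$

Let $W=w/w(p)$. Since $|W|^2=e^{-Tx/\sqrt k}$, completing the square gives
$$|W|^{2j}d\mu=e^{\lambda_j^2}d\gamma_j,\qquad d\gamma_j=\frac{e^{-|Z|^2-(x+\lambda_j)^2}}{2\pi^{n+1/2}}\,dZ\,dx\,d\theta.\tag{4}$$
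Each $\gamma_j$ is a probability measure on the cylinder $\mathbb C^{n-1}\times\mathbb R\times S^1$. Put
$$J=\{j\ge1:|\lambda_j|\le R/4\},\qquad S=\sum_{j\in J}e^{-\lambda_j^2},\qquad U'=\{|Z|<R/2,\ |x|<R/2\}.$$
Gaussian decay gives
$$\gamma_j(U')=1-\varepsilon(k)\quad\text{uniformly for }j\in J.\tag{5}$$
By (1), it suffices to prove that $\rho_{k+1}(p)=(1+O(\delta))\kappa S+\varepsilon(k)$.

### Step 2. Upper bound

Let $\mathcal A$ be the space of holomorphic sections $f\mathbf e$ on $U$ whose Laurent series contains only positive powers of $W$:
$$f=\sum_{\alpha\in\mathbb Z_{\ge0}^{n-1},\ j\ge1}c_{\alpha j}Z^\alpha W^j.$$
Every element of $\mathcal H_{k+1}$ restricts to an element of $\mathcal A$. Indeed, by (CY), $|\Omega^{k+1}|^2dV$ is comparable near $D$ to $t^{2k}dm\,dt\,d\theta$, and $\int^\infty t^{2k}e^{-jt}dt$ diverges for $j\le0$.

Put $I_j=\int_U|W|^{2j}d\mu$. The monomials $Z^\alpha W^j$ are orthogonal in $L^2(U,\mu)$, so Cauchy–Schwarz gives
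$$|f(p)|^2=\Big|\sum_{j\ge1}c_{0j}\Big|^2\le\Big(\sum_{j\ge1}I_j^{-1}\Big)\int_U|f|^2d\mu.$$

If $j\in J$, then $I_j^{-1}=(1+\varepsilon(k))e^{-\lambda_j^2}$ by (4) and (5).

If $j\notin J$, consider the interval where $R/8\le|x|\le R/4$ and $x\lambda_j<0$. On it,
$$-2\lambda_jx-x^2\ge|\lambda_j||x|\ge R|\lambda_j|/8.$$
Integrating only over this interval in $x$ shows that $I_j\ge e^{R|\lambda_j|/8}$ for large $k$. By (1), these indices contribute $\varepsilon(k)$ to $\kappa\sum I_j^{-1}$.

Together with (3), this proves
$$|s(p)|^2\le\big((1+O(\delta))\kappa S+\varepsilon(k)\big)\int_U|s|^2dV\qquad\text{for all }s\in\mathcal A.\tag{6}$$
The upper bound for $\rho_{k+1}(p)$ follows.

### Step 3. Lower bound

If $J$ is empty, there is nothing to prove. Otherwise $jT\le3k$ for every $j\in J$, so $\kappa S=O(k^{n+2})$. Define
$$s_0=\sqrt{\kappa/S}\,\sum_{j\in J}e^{-\lambda_j^2}W^j\,\mathbf e\ \in\mathcal A.$$
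Then $|s_0(p)|^2=\kappa S$. For every measurable $\theta$-invariant set $G\subset U$, (3) and (4) give
$$\int_G|s_0|^2dV=\frac{1+O(\delta)}S\sum_{j\in J}e^{-\lambda_j^2}\gamma_j(G).$$
By (5), this is $1+O(\delta)$ for $G=U$, and it is $\varepsilon(k)$ for $G=U\setminus U'$.

Let $\chi$ be a fixed smooth function of $(Z/R,\,x/R)$ with values in $[0,1]$, equal to $1$ on $U'$ and compactly supported in $U$. By (CY), $|\bar\partial\chi|^2=O(k/R^2)$. By (H), there is a section $u$ with
$$\bar\partial u=\bar\partial(\chi s_0),\qquad \|u\|^2\le\int_{U\setminus U'}|s_0|^2dV=\varepsilon(k).$$
The section $s=\chi s_0-u$ belongs to $\mathcal H_{k+1}$ and satisfies
$$\|s\|^2=1+O(\delta),\qquad \int_U|s-s_0|^2dV=\varepsilon(k).$$
Apply (6) to $s-s_0\in\mathcal A$. Since $\kappa S=O(k^{n+2})$, we obtain $|s(p)-s_0(p)|=\varepsilon(k)$, and hence $|s(p)|^2=\kappa S+\varepsilon(k)$. Therefore
$$\rho_{k+1}(p)\ge\frac{|s(p)|^2}{\|s\|^2}=(1+O(\delta))\kappa S+\varepsilon(k).$$
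This proves Theorem B. ∎

## 4. Proof of Theorem A

Theorem B applies on all three sets. By the tail bound (1), we may discard all terms with $|\lambda_j|\ge c'R$, for any fixed $c'>0$.

**Part 1.** On $\Sigma_a$ we have $T=2k/a+O(1)$. Hence
$$\lambda_a=O\Big(\frac a{\sqrt k}\Big),\qquad \kappa=\Big(1+O\Big(\frac ak\Big)\Big)\Big(\frac k{2\pi}\Big)^n\frac{\sqrt k}{\sqrt\pi\,a}.$$
The step of the progression $(\lambda_j)$ is asymptotic to $\sqrt k/a\ge R/A$. So only the term $j=a$ remains, and $e^{-\lambda_a^2}=1+O(a^2/k)$.

**Part 2.** On $\Sigma_a'$ we have $T=\frac ka+\frac k{a+1}+O(1)$. Hence
$$2\sqrt k\,\lambda_a=-\frac k{a+1}+O(a),\qquad 2\sqrt k\,\lambda_{a+1}=\frac ka+O(a).$$
Since $a^2=o(k)$, every $j$ satisfies $|\lambda_j|\ge\sqrt k/(5a)\ge R/(5A)$. No term remains.

**Part 3.** The function $\tau+b\log\tau$ is increasing for large $\tau$. So $\tau>2k+\sqrt k\,R$ implies $T\ge2k+\sqrt k\,R-O(\log k)$. Thus $\lambda_j\ge R/3$ for all $j\ge1$, and again no term remains. ∎

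**Remark (the neck).** Suppose $c_1\sqrt k/\log k<\tau<c_2\sqrt k\log k$. Adding the terms $j\le0$ to Theorem B changes it by $\varepsilon(k)$, since they have $\lambda_j\le-\sqrt k$. Poisson summation then gives
$$\rho_{k+1}=(1+O(\delta))\Big(\frac k{2\pi}\Big)^n\Big(1+2\sum_{m\ge1}e^{-4\pi^2m^2k/T^2}\cos\frac{4\pi mk}T\Big)+\varepsilon(k).$$
Also, comparison with an integral gives $\sum_je^{-\lambda_j^2}\le1+2\sqrt{\pi k}/T$. Therefore
$$\rho_{k+1}\le(1+o(1))\Big(\frac k{2\pi}\Big)^n\Big(1+\frac\tau{2\sqrt{\pi k}}\Big),$$
which implies [S1, Theorem 1.2].

## 5. Proof of Lemma 1

We construct an approximate solution of the Einstein equation and compare it with $\Phi$. The linearization and the use of Schauder estimates follow [JS, §2], where a barrier gives the weaker remainder $O(\log t/t)$.

We work near one component $D_0$ of $D$. Note that any smooth function $g$ on a chart satisfies $g(z,w)=g(z,0)+O_\infty(t^{-N})$ for every $N$.

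### An approximate solution

Let $\eta$ be the curvature form of a smooth Hermitian metric on $[D]$, and let $\eta_D$ be its restriction to $D_0$. The mean value of $\operatorname{tr}_{\omega_D}\eta_D$ is
$$(n-1)\frac{[D_0]\cdot K_{D_0}^{n-2}}{K_{D_0}^{n-1}}=\frac{3b}2.$$
By solving a Poisson equation on $D_0$, we choose the metric so that $\operatorname{tr}_{\omega_D}\eta_D=3b/2$ everywhere. Put $\sigma=-\log|s_D|^2$, where $s_D$ is a section defining $D$. Then $\sigma-t$ is smooth across $D$, and $i\partial\bar\partial\sigma=\eta$ away from $D$.

By adjunction, assigning the squared norm $e^{-\psi}$ to $\Omega$ defines a Hermitian metric on $(K_X+[D])|_{D_0}$. Extend it smoothly to a neighbourhood of $D_0$. Its local weights $\Psi$ satisfy $\Psi(z,0)=\psi(z)$. Set
$$\ell=\sigma+b\log\sigma,\qquad F(\sigma)=\log(2/\ell^2),\qquad \Phi_0=\Psi+F(\sigma),\qquad v=\Phi-\Phi_0.$$
The function $v$ does not depend on the chart, and $v=O_\infty(1)$ by (CY). Since $\sigma=t+O_\infty(1)$, we have
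$$\Phi_0=\psi(z)+\log2-2\log(t+b\log t)+O_\infty(1/t).$$
So it suffices to prove that $v=O_\infty(1/\sigma)$.

Pull back $\omega_D$ and $\eta_D$ by $(z,w)\mapsto z$. Up to terms that are $O_\infty(t^{-N})$ in quasi-coordinates for every $N$,
$$\omega_0:=i\partial\bar\partial\Phi_0=\omega_D+F'\eta_D+F''\,i\partial\sigma\wedge\bar\partial\sigma.$$
Here
$$F'=-\frac2\sigma+O_\infty(\sigma^{-3/2}),\qquad F''=e^F\big((\ell')^2-\ell\ell''\big)=e^F\Big(1+\frac{3b}\sigma+O_\infty(\sigma^{-3/2})\Big).$$
In particular, for large $\sigma$ the form $\omega_0$ is a Kähler metric uniformly equivalent to $\omega$. Its volume form is
$$\frac{\omega_0^n}{n!}=e^{\Phi_0}\Big(1+\frac{3b}\sigma-\frac2\sigma\operatorname{tr}_{\omega_D}\eta_D+O_\infty(\sigma^{-3/2})\Big)\,dm\,dt\,d\theta.$$
The two terms of order $1/\sigma$ cancel. Hence $\log(\omega^n/\omega_0^n)=v+O_\infty(\sigma^{-3/2})$.

Put $\omega_\nu=\omega_0+\nu\,i\partial\bar\partial v$ for $0\le\nu\le1$, and define the linear operator
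$$Lf=\int_0^1\operatorname{tr}_{\omega_\nu}(i\partial\bar\partial f)\,d\nu.$$
Then $Lv=\log(\omega^n/\omega_0^n)$, so
$$(1-L)v=O_\infty(\sigma^{-3/2}).\tag{7}$$
By (CY), in quasi-coordinates $L$ is uniformly elliptic, and its coefficients are bounded together with all their derivatives. For each fixed $\alpha>0$, the chain rule gives
$$L\log\sigma=O(1),\qquad L\sigma^{-\alpha}=\big(\alpha(\alpha+1)Q+O(1/\sigma)\big)\sigma^{-\alpha},\tag{8}$$
where $Q=\sigma^{-2}\int_0^1\operatorname{tr}_{\omega_\nu}(i\partial\sigma\wedge\bar\partial\sigma)\,d\nu$ is bounded.

### Comparison

**Claim.** *Let $0<\alpha\le1$, and let $\beta(\sigma)$ be smooth and asymptotic to $\sigma^{-\alpha}$. Suppose that $(1-L)\beta\ge c_0\sigma^{-3/2}$ for large $\sigma$, with $c_0>0$. Then $v=O_\infty(\sigma^{-\alpha})$.*

*Proof.* Choose first $\sigma_0$ and then $C$ large. By (7) and (8), for every $\epsilon>0$ the two functions
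$$g=C\beta+\epsilon\log\sigma\pm v$$
satisfy $(1-L)g\ge0$ on $\{\sigma\ge\sigma_0\}$ and $g\ge0$ on $\{\sigma=\sigma_0\}$. They tend to $+\infty$ at $D_0$, because $v$ is bounded. At a negative interior minimum we would have $(1-L)g<0$. Hence $g\ge0$.

Letting $\epsilon\to0$ gives $|v|\le C\beta$. Interior Schauder estimates for (7), in quasi-coordinates, give the same decay for all derivatives. ∎

We apply the Claim twice. First fix $\alpha\in(0,\frac12]$ so small that $\alpha(\alpha+1)Q\le\frac12$. By (8), the Claim applies to $\beta=\sigma^{-\alpha}$, so $v=O_\infty(\sigma^{-\alpha})$. Thus $\omega_\nu=\omega_0+O(\sigma^{-\alpha})$. Since $\sigma^2F''=2+O(\sigma^{-1}\log\sigma)$, it follows that
$$Q=\tfrac12+O(\sigma^{-\alpha}).$$

Now put $\alpha'=1+\alpha/2$ and $\beta=\sigma^{-1}-\sigma^{-\alpha'}$. By (8),
$$(1-L)\beta=\Big(\frac{\alpha'(\alpha'+1)}2-1\Big)\sigma^{-\alpha'}+O(\sigma^{-1-\alpha}).$$
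The coefficient in parentheses is positive, and $\alpha'<1+\alpha\le\frac32$. So the Claim applies again, now with exponent $1$, and gives $v=O_\infty(1/\sigma)$. This proves Lemma 1. ∎
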